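\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathscr L}
\newcommand{\cV}{\mathscr V}
\newcommand{\cR}{\mathscr R}
\newcommand{\cH}{\mathscr H}
\newcommand{\cG}{\mathscr G}
\newcommand{\cB}{\mathscr B}
\newcommand{\cE}{\mathscr E}
\newcommand{\cI}{\mathscr I}
\newcommand{\cN}{\mathscr N}
\newcommand{\cM}{\mathscr M}
\newcommand{\cX}{\mathscr X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fp}{\mathfrak p}
\newcommand{\N}{\mathrm N}
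\newcommand{\e}{\mathbf e}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Failures of the Hasse principle among all Ch\^atelet surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the number of Ch\^atelet surfaces $Y^2-eZ^2=f(T)$ of bounded height that fail the Hasse principle over $\QQ$, with no restriction on the non-square $e$ or on the shape of $f$. For fixed $e$ we obtain a complete asymptotic expansion. We do the same for the diagonal family of la Bret\`eche and Browning.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A variety over $\QQ$ fails the Hasse principle if it has points over every completion of $\QQ$ but no rational point. Among rational surfaces this phenomenon is best understood for Ch\^atelet surfaces. These are the smooth proper models $X_{e,f}$ of
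$$
Y^2-eZ^2=f(T),
$$
where $e\in\ZZ$ is not a square and $f\in\ZZ[T]$ is separable of degree $3$ or $4$. Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite[Thm.~B]{CSS} proved that the Brauer--Manin obstruction is the only obstruction to the Hasse principle for $X_{e,f}$, and that it can occur only when $f$ is a product of two irreducible quadratics. The first examples are due to Iskovskikh \cite{Isk} and to Colliot-Th\'el\`ene, Coray and Sansuc \cite{CCS}.

La Bret\`eche and Browning \cite{BB} counted the failures in the special family
\begin{equation}\label{eq:diag}
Y^2+Z^2=(aT^2+b)(cT^2+d).
\end{equation}
Their counting function $N_{\Br}(P)$ is one eighth of the number of primitive $(a,b,c,d)\in[-P,P]^4$, with $abcd(ad-bc)\ne0$, for which \eqref{eq:diag} fails the Hasse principle. Here $\gcd(a,c)$ and $\gcd(b,d)$ are required to be square-free, and $\gcd(a,b)$ and $\gcd(c,d)$ to be products of distinct primes $p\equiv3 \pmod 4$. They showed that
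\begin{equation}\label{eq:BB}
N_{\Br}(P)=\frac{\tau_{\Br}P^4}{(\log P)^{1/4}}+O\left(\frac{P^4}{(\log P)^{3/4-\ve}}\right),
\end{equation}
for some $\tau_{\Br}>0$. Rome \cite{Rome} later treated the subfamily $|ad-bc|=1$. Brauer--Manin obstructions have also been counted in special families of other surfaces, for instance by Jahnel and Schindler \cite{JS} and by Santens \cite{San}. Frei and Sofos \cite{FS} have shown that almost all conic bundles satisfy the Hasse principle, and they survey what is known about the counter-examples. For general Ch\^atelet surfaces we know of no earlier determination of even the order of magnitude of the number of failures.

Our purpose is to count the failures among all Ch\^atelet surfaces. Write $|f|$ for the largest modulus of a coefficient of $f$. Let $N_e(H)$ be the number of $f$ with $|f|\leq H$ such that $X_{e,f}$ fails the Hasse principle. We call a function $\cE$ an \emph{expansion with constant term $c_0$} if there are constants $c_1,c_2,\dots$ such that
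$$
\cE(H)=\sum_{0\leq l<A}\frac{c_l}{(\log H)^{l}}+O_A\left(\frac1{(\log H)^{A}}\right)
$$
for every positive integer $A$. Our main result is as follows.

\begin{theorem}\label{t:1}
Let $e$ be any non-square integer. Then $N_e(H)=H^3(\log H)^{1/2}\cE(H)$, for an expansion $\cE$ with constant term $\tau_e>0$. In particular
$$
N_e(H)=\tau_eH^3(\log H)^{1/2}+O_e\left(H^3(\log H)^{-1/2}\right).
$$
\end{theorem}

The constant is given in \eqref{eq:tau}. It is a sum of two products of local densities. The second comes from Hilbert reciprocity, much as in the conjecture of Loughran, Rome and Sofos \cite{LRS} on local solubility. We can also let $e$ vary.

\begin{theorem}\label{t:2}
The number of pairs $(e,f)$ with $|e|,|f|\leq H$ for which $X_{e,f}$ fails the Hasse principle is
$$
\tau H^{7/2}(\log H)^{1/2}+O(H^{7/2}\log\log H),
$$
where $\tau=\sum_e\tau_e|e|^{-1/2}>0$, a convergent sum over the square-free integers $e\neq1$.
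\end{theorem}

Finally, we may order the surfaces by the heights of the two factors, as in \eqref{eq:BB}. Let $N^{(2)}_e(P)$ be the number of pairs of quadratics $q,g\in\ZZ[T]$, with $|q|,|g|\leq P$ and $qg$ separable, such that $X_{e,qg}$ fails the Hasse principle. Let $N^{(1)}_e(P)$ count those pairs in which $q$ and $g$ have no linear term.

\begin{theorem}\label{t:3}
For any non-square integer $e$ we have
$$
N_e^{(2)}(P)=\frac{P^6\cE_1(P)}{(\log P)^{1/2}},\qquad
N_e^{(1)}(P)=\frac{P^4\cE_2(P)}{(\log P)^{1/4}}+\frac{P^4\cE_3(P)}{(\log P)^{3/4}},\qquad
N_{\Br}(P)=\frac{P^4\cE_4(P)}{(\log P)^{1/4}},
$$
where the $\cE_i$ are expansions and $\cE_1,\cE_2,\cE_4$ have positive constant terms. One may take $\cE_3=0$ unless $e$ is a sum of two squares.
\end{theorem}

In particular the exponent $3/4-\ve$ in \eqref{eq:BB} can be replaced by $5/4$. Our implied constants are ineffective, because we use Siegel's theorem. We do not obtain an analogue of Theorem \ref{t:2} in which $e$ is required to be square-free, since large $e$ then cease to be negligible in our estimates.

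As in \cite{BB}, the starting point is that a failure forces the Brauer class to have constant local invariant at every place. Up to a sparse set of primes, this says that the resultant of $q$ and $g$ has no prime factor which is inert in $\QQ(\sqrt e)$. The resultant is a quartic form in six variables. For fixed $q$ it is a norm from the splitting field of $q$, but the discriminant of this field can be as large as the square root of the norm. Poisson summation splits the sum over $g$ into two parts. For the zero frequency we use Hecke characters, the Selberg--Delange method and a density estimate of Carlson's type. Following an idea of Kowalski and Michel \cite{KM}, we obtain a wide zero-free region for most $q$ from a density theorem for automorphic forms. (Ditchen \cite{Dit} has made related use of class group characters on average over the discriminant.) For the other frequencies we use Vinogradov's method of bilinear forms, which leads to counting integer points on affine quadrics.

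\section{Preliminaries}\label{s:prelim}

We treat two cases together, indexed by $n\in\{1,2\}$. If $n=2$, let $\cV$ be the lattice of integral forms $q=at_1^2+bt_1t_2+ct_2^2$. If $n=1$, let it be the sublattice $b=0$. A second form $g\in\cV$ will have coefficients $a',b',c'$. We put $D=D(q)=b^2-4ac$ and
$$
R=R(q,g)=\begin{cases}ac'-a'c,&n=1,\\ \frac14\left\{(bb'-2ac'-2a'c)^2-D(q)D(g)\right\},&n=2.\end{cases}
$$
The resultant of $q$ and $g$ is $R^{2/n}$. Let $\Delta=D(q)D(g)R$, so that $qg$ is separable if and only if $\Delta\neq0$. For $D\neq0$, let $k$ be the largest integer with $k^2\mid D$, and let $\chi_D$ be the primitive character attached to $\QQ(\sqrt D)$. We write $s=\sigma+it$ and $\e(u)=\exp(2\pi iu)$. The functions $\tau(\cdot)$, $\omega(\cdot)$ and $\rad(\cdot)$ give the number of divisors, the number of prime divisors and their product.

Throughout, $1\leq Q\leq P$ with $P$ large, and
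$$
x=(QP)^n,\qquad \LL=\log x.
$$
We fix $A\geq1$ and assume that $e\neq1$ is square-free, with $|e|\leq\LL^A$. The letter $C$ denotes an absolute constant, not always the same, and $\ve>0$ is small and fixed. We shall choose constants $A_1,A_2,B$ in this order, each large in terms of $A$, $\ve$ and its predecessors. The exponent in $\LL^{O(1)}$ may depend on $A,A_1,A_2$.

We use the following standard fact, which follows by induction from the case of one variable. There is an absolute constant $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:sublevel}
\vol\{\mathbf u\in\QQ_v^m:\ |\mathbf u|_v\leq1,\ |G(\mathbf u)|_v\leq\rho\}\ll\rho^{\kappa},
\end{equation}
for any place $v$ and any polynomial $G$ of degree at most $8$, in $m\leq6$ variables, whose largest coefficient has absolute value $1$.

\begin{lemma}\label{l:transfer}
For any function $h\geq0$ we have
$$
\sum_{|q|\leq Q}h(D(q))\ll Q^n\LL^2\Big(\sum_{|D|\leq5Q^2}h(D)^2\Big)^{1/2}.
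$$
\end{lemma}

\begin{proof}
The number of $q$ with given $b$ and $D$ is $O(\tau(b^2-D))$, where $\tau(0)$ is read as $Q$. Hence the number of pairs of forms with the same discriminant is $O(Q^{2n}\LL^3)$. Now apply Cauchy's inequality.
\end{proof}

Our Hecke characters are unitary and trivial on the diagonal copy of $\RR_{>0}$, and $L(s,\chi)$ is the primitive $L$-function. The next lemma is a form of a classical bound of Littlewood.

\begin{lemma}\label{l:log}
Let $\chi$ be a non-trivial Hecke character of a field of degree at most $2$, with analytic conductor at most $X$. Let $3/5\leq\sigma\leq2$, $|t|\leq X$, $0<\lambda\leq1/20$ and $3\leq y\leq X$. Suppose that $L(z,\chi)\neq0$ for $\Re z\geq\sigma-2\lambda$ and $|\Im z-t|\leq10\log X$. Then
$$
\log L(s,\chi)\ll y^{\max(1-\sigma,0)}\log\log 3y+\lambda^{-2}y^{-\lambda}\log X .
$$
\end{lemma}

\begin{proof}
The partial fraction formula for $L'/L$ gives $\log L(s+z,\chi)\ll\lambda^{-1}\log X$ for $\Re z\geq-\lambda$ and $|\Im z|\leq9\log X$. Move this part of the contour in $\frac1{2\pi i}\int_{(1)}\log L(s+z,\chi)\Gamma(z)y^z\,dz$ to $\Re z=-\lambda$. The residue is $\log L(s,\chi)$, and the original integral is $\ll1+\sum_pp^{-\sigma}\exp(-p/y)$.
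\end{proof}

A Hecke character of a quadratic field is \emph{cuspidal} if it does not factor through the norm. Put $\delta=10^{-10}$ and $T_0=\exp(\LL^{1/5})$. An integer $d\leq x^2$ is \emph{exceptional} if some primitive Dirichlet $L$-function of conductor $d$ vanishes in the region
\begin{equation}\label{eq:region}
\sigma\geq1-3\LL^{-1/4},\qquad |t|\leq2T_0.
\end{equation}
An integer $D$ is \emph{good} if the following hold:
\begin{itemize}
\item[(G1)] $|D|\geq Q$ and $k,\tau(D)\leq\LL^{A_2}$;
\item[(G2)] no exceptional integer divides $uD$ for any $1\leq u\leq\LL^{A_2}$;
\item[(G3)] the region $\sigma>1-\delta$, $|t|\leq Q$ contains no zero of $L(s,\chi_D)L(s,\chi_{eD})$, nor of $L(s,\chi)$ for any cuspidal character $\chi$ of $\QQ(\sqrt D)$ with analytic conductor at most $Q^3$.
\end{itemize}

\begin{lemma}\label{l:good}
If $Q\geq\LL^B$ then all but $O(Q^2\LL^{1-A_2})$ of the integers $|D|\leq5Q^2$ are good.
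\end{lemma}

\begin{proof}
This is clear for (G1). By Siegel's theorem and the classical zero-free region, exceptional integers exceed any fixed power of $\LL$. By \cite[Thm.~12.2]{Mon}, the primitive characters of conductor at most $Y$ have $O((Y^2T)^{3(1-\sigma)}(\log YT)^{14})$ zeros of real part at least $\sigma$ and height at most $T$. So there are $O(Y^{1/2}\LL^{14})$ exceptional $d\leq Y$, and the sum of their reciprocals is smaller than any fixed power of $1/\LL$. This deals with (G2).

Thorner and Zaman \cite[Thm.~1.2]{TZ} consider the cuspidal automorphic representations of $\mathrm{GL}_m$ over $\QQ$ of analytic conductor at most $X$, with unitary central character trivial on $\RR_{>0}$. They show that the associated $L$-functions have in all $O_m((XT)^{10^7m^4(1-\sigma)})$ zeros of real part exceeding $\sigma$ and height at most $T$. A cuspidal Hecke character induces such a representation with $m=2$, and the discriminant of the field divides its conductor. Hence (G3) fails for $O(Q^{1/2})$ quadratic fields, and so for $O(Q^{3/2})$ values of $D$.
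\end{proof}

\section{Local and global solubility constraints}

For a place $v$ and forms $q,g$ over $\QQ_v$ with $\Delta\ne0$, let $\cI_v\subseteq\{\pm1\}$ be the set of common values of the Hilbert symbols $(e,q(\mathbf t))_v=(e,g(\mathbf t))_v$, for $\mathbf t\in\QQ_v^2$ with $qg(\mathbf t)\neq0$. Let $\xi_v(q,g)\in\{0,\pm1\}$ be the sum of the elements of $\cI_v$. Thus $\xi_v\ne0$ exactly when $\cI_v$ has one element.

For forms over $\ZZ_p$, we call $p$ \emph{singular} if $p\mid6e$, or if $p$ divides both $R$ and $D(q)D(g)$. For $p\nmid 6e$ put
$$
\beta_p(q,g)=\begin{cases}0,&\text{if $p\mid R$, $\chi_e(p)=-1$ and $(\frac Dp)=1$,}\\1,&\text{otherwise.}\end{cases}
$$

\begin{lemma}\label{l:local}
Let $q,g\in\cV\otimes\ZZ_p$ with $\Delta\neq0$. Then the following hold:
\begin{itemize}
\item[(i)] if $p$ is not singular then $\xi_p(q,g)=\beta_p(q,g)=\beta_p(g,q)$;
\item[(ii)] $\xi_p$ is constant on the class of $(q,g)$ modulo $p^{8v_p(\Delta)+8}$;
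\item[(iii)] if $p\mid e$, $p\nmid\Delta$ and $p$ exceeds an absolute constant, then $\xi_p(q,g)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we may assume that $\chi_e(p)=-1$, so that $(e,u)_p=(-1)^{v_p(u)}$. Both forms are non-zero modulo $p$ and $p+1>4$, whence $1\in\cI_p$. If $-1\in\cI_p$ then $q$ and $g$ have a common zero in $\mathbb P^1(\mathbb F_p)$. This happens exactly when $\beta_p=0$, and the zero is then simple for both forms. All but at most two of its $p$ lifts modulo $p^2$ have $v_p(q(\mathbf t))=v_p(g(\mathbf t))=1$, so that $-1\in\cI_p$.

For (ii), let $d\leq4v_p(\Delta)$ be the valuation of the discriminant of $f=qg$, and let $(\tilde q,\tilde g)$ lie in the stated class. By symmetry it suffices to show that $\cI_p(q,g)\subseteq\cI_p(\tilde q,\tilde g)$. Consider a common value attained at $\mathbf t$, where we may take $\mathbf t=(u,1)$ with $u\in\ZZ_p$. If $v_p(f(u,1))\leq2d+3$, the same $\mathbf t$ serves for $(\tilde q,\tilde g)$. Otherwise the derivative of $f$ at $u$ has valuation at most $d$. By Hensel's lemma, $\tilde q\tilde g$ has a simple root $\tilde u\in u+p^{d+4}\ZZ_p$. One of $q(u,1)$ and $g(u,1)$, say the second, has valuation at most $d$. Then $\tilde g$ keeps the square class of $g(u,1)$ on this disc, while $\tilde q$ takes every square class near $\tilde u$.

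In (iii), the Hasse--Weil bound shows that for each sign there are $p/4+O(\sqrt p)$ residues $u$ at which $(\frac{q(u,1)}p)$ and $(\frac{g(u,1)}p)$ both have that sign. Hence $\cI_p=\{\pm1\}$.
\end{proof}

\begin{lemma}\label{l:global}
Let $q,g\in\cV$ with $\Delta\ne0$, and put $\xi=\prod_v\xi_v(q,g)$. Then $X_{e,qg}$ fails the Hasse principle if and only if $\xi=-1$. Thus the indicator function of failure is $\frac12(\xi^2-\xi)$.
\end{lemma}

\begin{proof}
The set $\cI_v$ is the image of $X(\QQ_v)$ under evaluation of the class $(e,q(T,1))\in\Br X$. If $q$ and $g$ are irreducible then this class generates $\Br X/\Br\QQ$. By \cite{CCS,CSS}, we then have $X(\QQ)\neq\emptyset$ if and only if one can choose an element of each $\cI_v$ so that the product is $1$. If $q$ or $g$ is reducible then $X(\QQ)\ne\emptyset$, and such a choice exists by reciprocity. So failure means that every $\cI_v$ has one element and that their product is $-1$.
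\end{proof}

\section{Asymptotics: preliminaries}\label{s:main}

Let $\phi_p:(\cV\otimes\ZZ_p)^2\to[-1,1]$ be functions which vanish when $\Delta=0$. We call the family $(\phi_p)$ \emph{admissible} if it has properties (i) and (ii) of Lemma \ref{l:local}, with $\phi_p$ in place of $\xi_p$. We put $\phi=\prod_p\phi_p$ on $\cV^2$. For $j\in\{0,1\}$ and a real weight $w$, define
\begin{align*}
Z_{j,p}(s)&=\left(1-\frac1p\right)^{-1}\iint_{(\cV\otimes\ZZ_p)^2}\phi_p(q,g)\,(e,R)_p^j\,|R|_p^{s-1}\,dq\,dg,\\
I_j(w,s)&=\iint_{(\cV\otimes\RR)^2}w(q,g)\,(e,R)_\infty^j\,|R|^{s-1}\,dq\,dg.
\end{align*}
Let $(z_0,z_1)=(\frac34,\frac14)$ if $n=1$, and $(z_0,z_1)=(\frac12,\frac12)$ if $n=2$. Write
$$
Y_j(s)=\zeta(s)^{z_j}L(s,\chi_e)^{1-z_j}=\prod_pY_{j,p}(s).
$$
We shall see in \S\ref{s:sumq} that, in a fixed disc about $s=1$,
\begin{equation}\label{eq:euler}
Z_{j,p}(s)/Y_{j,p}(s)=1+O(p^{-3/2})\qquad(p\nmid6e).
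\end{equation}
We may therefore put $Z_j=Y_j\prod_p(Z_{j,p}/Y_{j,p})$. Let $\cH$ be the Hankel contour which starts and ends at $1-\LL^{-1/2}$ and encircles $1$ positively at distance $1/\LL$. By Siegel's theorem, $(s-1)^{z_j}Z_j(s)$ is holomorphic for $|s-1|\leq2\LL^{-1/2}$.

\begin{theorem}\label{t:main}
For every $A$ there exists $B$ with the following property. Let $\LL^B\leq Q\leq P$, let $|e|\leq\LL^A$ and let $(\phi_p)$ be admissible. Let $\cR$ be a semi-algebraic subset of $\{|q|\leq Q,\ |g|\leq P\}$. Then
$$
\sum_{(q,g)\in\cV^2\cap\cR}\phi(q,g)=\sum_{j=0,1}\frac1{2\pi i}\int_\cH Z_j(s)I_j(\mathbf 1_\cR,s)\,ds+O\left((QP)^{n+1}\LL^{-A}\right).
$$
The implied constant depends only on $A$ and on the number and degrees of the polynomials defining $\cR$.
\end{theorem}

We begin the proof by reducing to congruence conditions of small modulus. Put $\beta_p^\flat=0$ if $p\mid6e$ or $p^2\mid D$, and $\beta_p^\flat=\beta_p$ otherwise. Expanding $\prod_p(\beta^\flat_p+(\phi_p-\beta_p^\flat))$ gives
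\begin{equation}\label{eq:expand}
\phi=\sum_{r\geq1}\Phi_r\prod_{p\nmid r}\beta_p^\flat,\qquad\text{where}\quad
\Phi_r=\prod_{p^\nu\|r}(\phi_p-\beta_p^\flat)\mathbf 1_{v_p(\Delta)=\nu-1}.
\end{equation}
Only multiples of $\rad(6e)$ contribute, and $\Phi_r$ is periodic modulo $r^8$.

\begin{lemma}\label{l:tail}
There is an absolute constant $\eta>0$ such that, with integrals taken over $\prod_{p\mid r}\cV\otimes\ZZ_p$,
\begin{gather}
\sum_rr^{2\eta}\iint|\Phi_r|\,dq\,dg\ll|e|,\qquad
\sum_rr^{2\eta}\int|\Phi_r(q,g)|\,dg\ll|e|\tau(D)^Ck^{1/8}\quad(D\neq0),\label{eq:tail1}\\
\sum_{|q|\leq Q}\sum_{|g|\leq P}\sum_{r>K}|\Phi_r(q,g)|\ll(QP)^{n+1}\left(|e|\LL^CK^{-\eta}+P^{-\eta}\right)\quad(K\geq1).\label{eq:tail2}
\end{gather}
\end{lemma}

\begin{proof}
Fix $q$, and let $\Omega_p$ be the set of $g$ with $\phi_p\ne\beta_p^\flat$. For $p\nmid6ek$ we have $\vol\Omega_p\ll\gcd(p,D)/p^{2}$. Indeed $p\mid R$ on $\Omega_p$, and if $p\nmid D$ then $g$ is congruent to a multiple of the square of a linear factor of $q$ (and to $0$ if $n=1$). The content of the polynomial $\Delta(q,\cdot)$ divides $4D^2$. So for small $\eta$, H\"older's inequality and \eqref{eq:sublevel} give
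$$
\int_{\Omega_p}p^{2\eta(v_p(\Delta)+1)}\,dg\ll(\vol\Omega_p)^{9/10}p^{2\eta(2v_p(D)+1)}.
$$
Taking the product over $p$ gives the second bound in \eqref{eq:tail1}. The first follows in the same way, since for $p\nmid6e$ the pairs with $\phi_p\neq\beta_p^\flat$ have measure $O(p^{-2})$.

In \eqref{eq:tail2}, the terms with $r\leq P^{1/8}$ are handled by periodicity, \eqref{eq:tail1} and Lemma \ref{l:transfer}. For any pair we have $\sum_r|\Phi_r|\ll P^\ve$. It therefore suffices to save a power of $P$ in the number of pairs having $\Phi_r\ne0$ for some $r>P^{1/8}$. For such a pair $\rad(r)\mid6ekd_1d_2$. Here $d_1$ is the product of the singular primes $p\nmid6ek$ which divide $D$, and $d_2$ is the product of those which do not.

Let $\gamma>0$ be small. Lemma \ref{l:transfer} disposes of the $q$ with $k>P^\gamma$. Fix any other $q$. There are $O(P^\ve)$ values of $d_1$, and each confines $g$ to a lattice of index $d_1$. This lattice has $O(P^{n+1}/d_1+P^n)$ points with $|g|\leq P$, which disposes of $d_1>P^\gamma$. Each value of $d_2$ confines $g$ to $O(d_2^{n-1+\ve})$ classes modulo $d_2$, which disposes of $P^\gamma<d_2\leq P$. If $d_2>P$ then $n=2$, and the formula for $R$ shows that
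$$
d_2\mid(ac'+a'c)^2-b^2a'c'.
$$
The right side vanishes for $O(P)$ pairs $(a',c')$. Any other pair allows $O(P^\ve)$ values of $d_2$, and then $O(P^\ve)$ values of $b'$, since $d_2\mid D(g)$.

We may thus assume that $\rad(r)\leq P^{4\gamma}$. The part of $4D^2$ composed of primes dividing $r$ is then $O(P^{12\gamma})$. Since $r/\rad(r)$ divides $\Delta$, the value at $g$ of the primitive part of $\Delta(q,\cdot)$ has a divisor $r'\in[P^{1/10},P^{1/5}]$ with $\rad(r')\leq P^{4\gamma}$. There are $O(P^{4\gamma+\ve})$ such $r'$. By \eqref{eq:sublevel}, each accounts for $O(P^{n+1-\kappa/10+\ve})$ forms $g$. This suffices if $\gamma$ is small enough.
\end{proof}

Next we replace $\mathbf 1_\cR$ by a smooth weight $w$, with $0\leq w\leq\mathbf 1_\cR$, which is supported where
\begin{equation}\label{eq:support}
|a|\geq Q\LL^{-A_1},\qquad|D|\geq Q^2\LL^{-A_1},\qquad|R|\geq x\LL^{-A_1}.
\end{equation}
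We construct $w$ by convolution with a bump function of width $\LL^{-A_1}$ in the coordinates $(q/Q,g/P)$. In these coordinates its derivatives of order $\nu$ are $O_\nu(\LL^{\nu A_1})$. By \eqref{eq:sublevel}, and since $\cR$ is semi-algebraic, the set where $w\neq\mathbf 1_\cR$ is covered by cubes of side $\LL^{-A_1}$ and total volume $O(\LL^{-\kappa A_1})$. Hence, by \eqref{eq:expand} and \eqref{eq:tail2}, the sum in Theorem \ref{t:main} is, up to an acceptable error,
\begin{equation}\label{eq:reduced}
\sum_{\substack{r\leq\LL^{A_1}\\ \rad(6e)\mid r}}\ \sum_{q_0,g_0\bmod M}\Phi_r(q_0,g_0)\sum_{q\equiv q_0\bmod M}S(q),
\qquad S(q)=\sum_{g\equiv g_0\bmod M}w(q,g)\prod_{p\nmid r}\beta_p^\flat(q,g),
\end{equation}
where $M=r^8$.

\section{Asymptotics: the sum over $g$}\label{s:sumg}

Fix $r,q_0,g_0$ with $\Phi_r(q_0,g_0)\ne0$, and fix $q\equiv q_0\pmod M$ with $w(q,\cdot)\neq0$. The product
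$$
U_j(s)=\prod_{p\mid r}(e,R)_p^j|R|_p^{s-1}
$$
is constant on the class of $(q_0,g_0)$. Let $J_j(q,s)$ be defined like $I_j(w,s)$, but integrating over $g$ only. Put
$$
G_{j,p}(q,s)=\left(1-\frac1p\right)^{-1}\int\beta_p^\flat\,(e,R)_p^j|R|_p^{s-1}\,dg,\qquad
G_j(q,s)=\prod_{p\mid r}\left(1-\frac1p\right)^{-1}\prod_{p\nmid r}G_{j,p}(q,s),
$$
the last product being continued analytically from $\sigma>1$.

\begin{proposition}\label{p:fixed}
Assume one of the following:
\begin{itemize}
\item[(a)] $Q\geq\LL^B$ and $D$ is good;
\item[(b)] $n=2$, $Q\leq\LL^{A_1}$, and neither $D$ nor $eD$ is a square.
\end{itemize}
Then
$$
S(q)=\frac1{M^{n+1}}\sum_{j=0,1}\frac1{2\pi i}\int_\cH U_j(s)G_j(q,s)J_j(q,s)\,ds+O(P^{n+1}\LL^{-A_2}).
$$
\end{proposition}

The proof occupies this section, and uses the smoothness of $w$ only in the variable $g$. If $p^2\mid D$ for some $p\nmid r$, then both $S(q)$ and the main term vanish. Since $v_p(\Delta)<v_p(r)$ for $p\mid r$, we may therefore assume that $k^2\mid r$.

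\subsection{Passage to ideals}

Write $q=k_0q^*$, where $k_0\geq1$ and $q^*$ is primitive, with coefficients $a^*,b^*,c^*$. We define a field $F$ of degree $n$, a linear map $\iota:\cV\to F$ and a fractional ideal $\fl$. If $n=1$, let $F=\QQ$, $\iota(g)=R$ and $\fl=k_0\ZZ$. If $n=2$, let $\theta$ be a root of $q(T,1)$ and put
$$
F=\QQ(\theta),\qquad\iota(g)=a\,g(\theta,1),\qquad\fb=(1,\theta),\qquad\fl=a\fb^2.
$$
In both cases $R=\N\iota(g)$ and $\ker\iota=\ZZ q^*$. For $n=2$, Gauss's lemma gives $\N\fb=1/|a^*|$, and the lattice $\iota(\cV)\subseteq\fl$ has discriminant $k_0^4D(q^*)$. Hence $\N\fl=k_0^n$ divides $r$, and $r\fl\subseteq\iota(\cV)\subseteq\fl$.

Let $\fc$ be the product of $\fl$ and the part of the integral ideal $\iota(g_0)\fl^{-1}$ supported above $r$. This part divides $r$. For every $g\equiv g_0\pmod M$, the ideal $\fa=\iota(g)\fc^{-1}$ is then integral and coprime to $r$. Moreover $\N\fc=\prod_{p\mid r}|R|_p^{-1}$, and Hilbert reciprocity gives
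\begin{equation}\label{eq:recip}
\chi_e(\N\fa)=(e,R)_\infty\prod_{p\mid r}(e,R)_p.
\end{equation}
We have $\prod_{p\nmid r}\beta_p^\flat(q,g)=\beta(\fa)$, for a completely multiplicative function $\beta$. Here $\beta(\fp)=0$ if $\fp\mid r$ or if $\fp$ lies above a prime $p$ with $\chi_e(p)=-1$ and $\chi_D(p)=1$, and $\beta(\fp)=1$ otherwise. If $\N\fp=p\nmid rD$ then
\begin{equation}\label{eq:beta}
\beta(\fp)=\begin{cases}\frac14\left(3+\chi_e(p)-\chi_D(p)+\chi_{eD}(p)\right),&n=1,\\ \frac12\left(1+\chi_e(p)\right),&n=2.\end{cases}
\end{equation}

Let $\ell(g)=a'/a^*$, so that $\ell(q^*)=1$. We use $(\iota(g),\ell(g))\in F_\RR\times\RR$ as coordinates, where $F_\RR=F\otimes\RR$, and write $\tilde w$ for $w(q,\cdot)$ in these coordinates. Poisson summation along $g+M\ZZ q^*$ gives
\begin{equation}\label{eq:poisson}
S(q)=\sum_{m\in\ZZ}\e\left(\frac{m\ell(g_0)}M\right)\sum_{\alpha\in\iota(g_0)+M\iota(\cV)}W_m(\alpha)\,\Psi_m(\alpha-\iota(g_0))\,\beta(\alpha\fc^{-1}).
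\end{equation}
Here $W_m(\alpha)=M^{-1}\int\tilde w(\alpha,u)\e(-mu/M)\,du$, and $\Psi_m$ is the character of $M\iota(\cV)$ given by $\Psi_m(M\iota(h))=\e(m\ell(h))$.

By \eqref{eq:support}, the map $g\mapsto(\iota(g)/Q,a')$ and its inverse have norm at most $\LL^{O(1)}$. Thus $W_m$ is supported where every conjugate of $\alpha$ has modulus $QP\LL^{O(1)}$, and for all $\nu,\nu'\geq0$ its derivatives of order $\nu$ are
\begin{equation}\label{eq:W}
\ll_{\nu,\nu'}\frac{P\LL^{O(1)}}Q\left(\frac{\LL^{O(1)}}{QP}\right)^{\nu}\left(1+\frac{|m|P}{Q\LL^{O(1)}}\right)^{-\nu'}.
\end{equation}
Put $M'=r^9$. The range of $\alpha$ in \eqref{eq:poisson} is a union of at most $r^4$ cosets $\alpha_0+M'\fc$, which we treat separately.

\subsection{The zero frequency}

Let $\cG$ be the quotient of the id\`ele class group of $F$ by $\RR_{>0}$ and by the finite unit id\`eles congruent to $1$ modulo $M'$. It is compact. By the class number formula its volume is $\varrho\covol(M'\mathscr O_F)$, where $\varrho$ is the residue at $s=1$ of $\zeta_F(s)$ with the Euler factors above $r$ removed. Put $\cB(s,\chi)=\sum_\fa\beta(\fa)\chi(\fa)\N\fa^{-s}$. Fourier inversion on $\cG\times\RR_{>0}$ shows that the coset $\alpha_0+M'\fc$ contributes
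\begin{equation}\label{eq:inversion}
\frac1{\varrho\covol(M'\fc)}\sum_{\chi\in\widehat\cG}\frac{u_\chi}{2\pi i}\int_{(2)}\cB(s,\chi)\int_{F_\RR}W_0(\alpha)\chi_\infty(\alpha)\left(\frac{|\N\alpha|}{\N\fc}\right)^{s-1}d\alpha\,ds
\end{equation}
to the term $m=0$. Here $u_\chi$ is the constant such that $u_\chi\chi_\infty(\alpha)\chi(\alpha\fc^{-1})=1$ on the coset.

If $n=2$, then on the identity component of $F_\RR^\times$ we have $\chi_\infty(\alpha)=\exp(it_\chi\upsilon(\alpha))$, where $\upsilon(\alpha)$ is $\arg\alpha$ or $\frac12\log|\alpha/\bar\alpha|$ according as $F$ is imaginary or real. If $n=1$, put $t_\chi=0$. For $n=2$ and $T\geq1$, apply Fourier inversion on $\cG$ to the image of the kernel $T\max(0,1-T|\upsilon|)$. This gives
\begin{equation}\label{eq:fejer}
\sum_\chi\left(\frac{\sin(t_\chi/2T)}{t_\chi/2T}\right)^2\chi(\fn_1)\bar\chi(\fn_2)\ll TQ\LL^{O(1)}\,\#\{\gamma\in F^\times:\ \gamma\fn_2=\fn_1,\ |\gamma|\asymp|\bar\gamma|\}.
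\end{equation}
In particular, there are $O(TQ\LL^{O(1)})$ characters with $|t_\chi|\leq T$.

We have $1/\varrho\ll\LL^{O(1)}$, by Lemma \ref{l:log} and (G2) in case (a), and by the class number formula in case (b). Also $\covol(M'\fc)\gg Q^{n-1}\LL^{-O(1)}$. Integrating by parts with \eqref{eq:W}, we find that for $0\leq\sigma\leq2$ the integrand attached to $\chi$ in \eqref{eq:inversion}, including the factor in front, is
\begin{equation}\label{eq:integrand}
\ll_\nu P^{n+1}\LL^{O(1)}|\cB(s,\chi)|\,x^{\sigma-1}\left(1+\frac{|t|+|t_\chi|}{\LL^{O(1)}}\right)^{-\nu}.
\end{equation}
Write \eqref{eq:beta} as $\sum_\psi c_\psi\psi(p)$. Then $\log\cB(s,\chi)$ differs from $\sum_\psi c_\psi\log L(s,\chi\cdot\psi\circ\N)$ by a function which is holomorphic and $O(\omega(rD))=O(\log\LL)$ for $\sigma\geq3/5$.

We first consider the non-cuspidal characters $\chi=\psi'\circ\N$ in case (a). The Dirichlet character $\psi'$ has conductor dividing $2M'D$, and its component at each $p\nmid r$ is real. So there are $\LL^{O(1)}$ such $\chi$, and by (G2) none of the relevant $L$-functions vanishes in \eqref{eq:region}. We move the part $|t|\leq T_0$ of the contour to $\sigma=1-\LL^{-1/2}$. There $\cB(s,\chi)\ll\LL^{O(1)}$, by Lemma \ref{l:log} with $\lambda=\LL^{-1/4}$ and $y=\exp(\LL^{1/3})$, together with the classical bounds for $\zeta(s)$. Since $x^{\sigma-1}=\exp(-\LL^{1/2})$, the new contour is negligible.

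A singularity at $s=1$ occurs only for the two characters $\chi=\chi_e^j\circ\N$, because $\chi_D$ and $\chi_{eD}$ have conductor exceeding $M'$. These leave integrals over $\cH$. For $p\nmid r$, the map $\iota$ carries Haar measure on $\cV\otimes\ZZ_p$ to Haar measure on $\fl\otimes\ZZ_p$. Comparing Euler factors, we get
$$
\cB(s,\chi_e^j\circ\N)/\varrho=G_j(q,s).
$$
Using \eqref{eq:recip} and summing over the cosets, we obtain the main term of Proposition \ref{p:fixed}.

In case (b) the same argument applies to all characters with $|t_\chi|\leq T_0$. There are $O(T_0^2)$ of them, and their $L$-functions do not vanish in \eqref{eq:region}. This follows from the classical zero-free region \cite[Ch.~5]{IK} and, for real characters, the Siegel--Brauer theorem. The other characters are negligible by \eqref{eq:integrand}.

It remains to treat the cuspidal characters in case (a), so that $n=2$. From now on $X\lesssim Y$ means $X\ll Q^{O(\ve)}Y$, with an absolute constant in the exponent. Since $B$ is large, this absorbs all factors $\LL^{O(1)}$. Put $T=Q^\ve$. By \eqref{eq:integrand} with $\sigma=1+1/\LL$, we may restrict to $|t|\leq T$ and to the set $\cX$ of cuspidal characters with $|t_\chi|\leq T$. Note that $\#\cX\lesssim Q$. The next lemma follows the zero-detection method of \cite[Ch.~12]{Mon}.

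\begin{lemma}\label{l:density}
Let $7/10\leq\sigma\leq1-\delta$. The number of $\chi\in\cX$ such that $L(s,\chi)$ has a zero $\rho$ with $\Re\rho\geq\sigma$ and $|\Im\rho|\leq2T$ is $\lesssim Q^{4(1-\sigma)-2\delta^3}$.
\end{lemma}

\begin{proof}
All ideals in this proof are coprime to $r$. We claim that for $|a_\fn|\leq1$ and $N\leq Q^3$,
\begin{equation}\label{eq:LS}
\sum_{\chi\in\cX}\Big|\sum_{\N\fn\leq N}a_\fn\chi(\fn)\Big|^2\lesssim N(N+Q).
\end{equation}
Suppose first that $a_\fn$ is supported on ideals with no rational integer factor exceeding $1$. Then each $\gamma$ in \eqref{eq:fejer} is a primitive vector of the lattice $\fn_2^{-1}$, of length $O((N/\N\fn_2)^{1/2})$. This lattice has covolume $\gtrsim Q/\N\fn_2$, so it has $\lesssim1+N/Q$ such vectors. This proves \eqref{eq:LS} in the special case. In general, extract the largest rational integer factor $d$ of $\fn$ and apply Cauchy's inequality with weights $1/d$.

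Put $X=Q^{2\sigma-1-2\delta^2}$ and $Y=Q^{2-\delta^2}$. Let $K(s)=\sum b_\fn\chi(\fn)\N\fn^{-s}$ be the product of $\sum\chi(\fn)\N\fn^{-s}$ and $\sum_{\N\fn\leq X}\mu(\fn)\chi(\fn)\N\fn^{-s}$. Since $K(\rho)=0$, the convexity bound gives
$$
\exp(-1/Y)+\sum_{\N\fn>X}\frac{b_\fn\chi(\fn)}{\N\fn^{\rho}}\exp(-\N\fn/Y)=\frac1{2\pi i}\int_{(-\sigma)}K(\rho+z)\Gamma(z)Y^z\,dz\lesssim\frac{QX}{Y^\sigma}\leq Q^{-\delta^2}.
$$
Hence some dyadic block $N<\N\fn\leq2N$, with $X\leq N\lesssim Y$, contributes $\gg1/\log Q$ to the sum. We remove $\N\fn^{-\rho}$ by partial summation, at the cost of a factor $O(TN^{-\sigma})$, and apply \eqref{eq:LS}. The number of characters is therefore
$$
\lesssim Y^{2-2\sigma}+QX^{1-2\sigma}\leq Q^{4(1-\sigma)}\left(Q^{-2\delta^2(1-\sigma)}+Q^{2\delta^2-4(1-\sigma)^2}\right).
$$
The lemma follows, since $1-\sigma\geq\delta$.
\end{proof}

For $\chi\in\cX$, let $\sigma_\chi$ be the maximum of $7/10$ and the real parts of the zeros of $L(s,\chi)L(s,\chi\cdot\chi_e\circ\N)$ with $|t|\leq2T$. By (G3) we have $\sigma_\chi\leq1-\delta$. We move the segment $|t|\leq T$ to $\sigma=\sigma_\chi+3\ve$. Lemma \ref{l:log}, with $\lambda=\ve$ and $y=\log Q$, gives $\cB(s,\chi)\lesssim1$ on and to the right of this line. As $x\geq Q^4$, it follows from \eqref{eq:integrand} and Lemma \ref{l:density} that $\cX$ contributes
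$$
\lesssim P^3\sum_{\chi\in\cX}Q^{-4(1-\sigma_\chi)}\lesssim P^3\left(Q^{-1/5}+Q^{-2\delta^3}\right).
$$
This is acceptable.

\subsection{The non-zero frequencies}

By \eqref{eq:W} we may assume that $0<|m|\leq QP^{\ve-1}$. In particular we are in case (a), with $Q\geq P^{1-\ve}$. Let $W$ be the restriction of $W_m$ to one connected component of $F_\RR^\times$, write $\Psi=\Psi_m$, and put
$$
\varpi(\fa)=\sum_{\substack{\alpha\in\alpha_0+M'\fc\\ \alpha\fc^{-1}=\fa}}W(\alpha)\Psi(\alpha-\alpha_0).
$$
Then $\varpi(\fa)\lesssim1$, and $\varpi$ is supported on $x^{1-\ve}<\N\fa<x^{1+\ve}$. To complete the proof of Proposition \ref{p:fixed} it suffices to show that
\begin{equation}\label{eq:goal}
\sum_\fa\beta(\fa)\varpi(\fa)\lesssim P^{n+5/6}.
\end{equation}
We first reduce this to the same bound for the sums
$$
\Sigma_{\mathrm I}=\sum_{\N\fn\lesssim x^{1/3}}\Big|\sum_\fu\psi(\N\fu)h(\N\fu)\varpi(\fn\fu)\Big|,\qquad
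\Sigma_{\mathrm{II}}=\sum_{\N\fu\asymp U}\sum_{\N\fv\asymp V}a_\fu b_\fv\varpi(\fu\fv).
$$
Here $\psi$ is a character occurring in \eqref{eq:beta}, and $h(u)$ is $u^{-\lambda}$ or $u^{-\lambda}\log u$ with $0\leq\lambda\leq10$. In the second sum $a_\fu,b_\fv\lesssim1$ and $x^{1/3}\lesssim V\leq U$.

Order the prime ideals compatibly with their norms, and list the prime factors of $\fa$ in decreasing order. Write $\fa=\fu\fv$, where $\fu$ is the shortest initial product of norm exceeding $x^{1/3}$. Either $\N\fu\leq x^{2/3}$ or $\fu$ is prime. The only condition linking $\fu$ and $\fv$ is that no prime factor of $\fv$ exceeds the least prime factor of $\fu$. A Fourier integral separates the variables in this inequality, at the cost of a factor $O(\LL)$. So the terms with $\N\fv>x^{1/3-\ve}$ give sums $\Sigma_{\mathrm{II}}$.

In the remaining terms $\fu$ is a prime of norm exceeding $x^{2/3}$. It does not divide $rD$, and the linking condition is automatic. We insert \eqref{eq:beta} and detect primes by $\Lambda(\fu)\int_0^{10}\N\fu^{-\lambda}d\lambda$, where $\Lambda$ is the von Mangoldt function. Higher prime powers and primes of degree $2$ cause an error $\lesssim x^{2/3}$. We now apply Vaughan's identity \cite[\S13.4]{IK} to $\Lambda$, with both parameters $x^{1/3}$. Its bilinear term gives sums $\Sigma_{\mathrm{II}}$. The other terms have one smooth variable and, counting $\fv$, at most three variables of norm at most $x^{1/3}$. Split the latter into dyadic ranges. If their product has norm $O(x^{1/3})$ we get $\Sigma_{\mathrm I}$. Otherwise some subproduct has norm between $x^{1/3}$ and $O(x^{2/3})$, and we get $\Sigma_{\mathrm{II}}$. This completes the reduction.

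By \eqref{eq:recip}, $\chi_e(\N\fa)$ is constant on the support of $\varpi$. So in $\Sigma_{\mathrm I}$ we may assume that $\psi=1$, or else that $n=1$ and $\psi=\chi_D$.

\medskip

Suppose that $n=1$. The character $\Psi$ has order $|a^*|/\gcd(a^*,m)$. On detecting the congruence with additive characters, $\varpi(u)$ becomes a smooth weight times a combination of $M'$ phases $\e(\vartheta u)$. Each $\vartheta$ is rational, with denominator $x^{1/2+O(\ve)}$. The classical estimates for linear and bilinear exponential sums \cite[\S13.5]{IK} give $\Sigma_{\mathrm{II}}\lesssim x^{5/6}$, and $\Sigma_{\mathrm I}\lesssim x^{1/2}$ if $\psi=1$. The character $\chi_D$ has conductor $x^{1+O(\ve)}$. Expanding it in Gauss sums shows that each inner sum in $\Sigma_{\mathrm I}$ is then $\lesssim x^{1/2}$, so that $\Sigma_{\mathrm I}\lesssim x^{5/6}$. This proves \eqref{eq:goal} for $n=1$.

\medskip

Suppose from now on that $n=2$. For $Y\geq1$, call an integral ideal $\fn$ \emph{$Y$-resonant} if there is $\zeta\in F_\RR$, with $|\zeta|\leq Y/P^2$, such that $\Psi(\alpha)=\e(\Tr\zeta\alpha)$ for all $\alpha\in M'\fc\fn$.

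\begin{lemma}\label{l:resonant}
Let $1\leq N,Y\leq P^3$. The number of $Y$-resonant ideals with $N\leq\N\fn<2N$ is
$$
\lesssim\frac{NY}P\left(1+\frac{NY^2}{P^2}\right).
$$
\end{lemma}

\begin{proof}
Given $\fn$ and $\zeta$, consider the linear form
$$
u(g)=r^2\,\N\fn\cdot\big(m\ell(g)-M\Tr(\zeta\iota(g))\big)=u_0a'+u_1b'+u_2c'.
$$
Its coefficients are $\lesssim NY/P$. Since $r^2M\fl\subseteq M'\fc$, resonance implies that $u(g)\in\N\fn\cdot\ZZ$ for every $g\in\cV$ with $\iota(g)\in\fl\fn$. This applies to all $g\in\N\fn\cdot\cV$, so $u_0,u_1,u_2\in\ZZ$.

The pairing $(l_1,l_2)\mapsto u(l_1l_2)$ on integral binary linear forms has determinant $u_0u_2-u_1^2$. The forms $l_1$ with $l_1(\theta,1)\in\fb\fn$ make up a sublattice of index dividing $\N\fn$. For these $l_1$ and all $l_2$ we have $\iota(l_1l_2)\in\fl\fn$, so the restricted pairing has determinant divisible by $(\N\fn)^2$. It follows that
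$$
u_1^2-u_0u_2=d\,\N\fn,
$$
for an integer $d$ with $|d|\lesssim NY^2/P^2$. On the other hand $u(q^*)=m'\N\fn$, where $m'=r^2m\ne0$. Thus $u$ is non-zero, and it determines $\N\fn$. Eliminating $\N\fn$ gives
$$
(m'u_0+dc^*)(m'u_2+da^*)=m'^2u_1^2-m'db^*u_1+d^2a^*c^*.
$$
Fix $d$. The right side vanishes for at most two values of $u_1$, each of which gives $\lesssim NY/P$ solutions. Any other $u_1$ gives $\lesssim1$ solutions, by the divisor bound. Summing over $d$ proves the lemma.
\end{proof}

We also need a lattice point estimate. Let $\mathfrak d$ be a fractional ideal and put $Z=y_1y_2/\N\mathfrak d$. Then
\begin{equation}\label{eq:lattice}
\#\{\alpha\in\mathfrak d\setminus\{0\}:\ |\alpha|\leq y_1,\ |\bar\alpha|\leq y_2\}\lesssim Z/P+Z^{1/2}.
\end{equation}
Indeed, after an area-preserving rescaling we may assume that $y_1=y_2$. The lattice then has covolume $\gtrsim P\,\N\mathfrak d$, and its non-zero vectors have length $\gg(\N\mathfrak d)^{1/2}$.

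The inner sum in $\Sigma_{\mathrm I}$ is a smoothly weighted sum of $\Psi$ over cosets of $M'\fc\fn$. By Poisson summation and \eqref{eq:W}, it is negligible unless $\fn$ is $Y$-resonant with $Y\lesssim1$. There are $\lesssim N/P$ such ideals with $\N\fn\asymp N$, and by \eqref{eq:lattice} each contributes $\lesssim P^3/N$. Hence $\Sigma_{\mathrm I}\lesssim P^2$.

In $\Sigma_{\mathrm{II}}$ we have $P^{4/3}\lesssim V\lesssim P^2\lesssim U$. We apply Cauchy's inequality in $\fu$, extend the sum to all $\fu$, and expand the square. Writing $\gamma$ for the ratio of the two values of $\alpha$, we get
$$
|\Sigma_{\mathrm{II}}|^2\lesssim U\sum_{\fv,\gamma}\Big|\sum_{\substack{\alpha\in\fc\fv\\ \alpha,\gamma\alpha\in\alpha_0+M'\fc}}W(\gamma\alpha)\overline{W(\alpha)}\,\Psi((\gamma-1)\alpha)\Big|.
$$
Here $\fv$ and $\gamma\fv$ are integral ideals of norm $\asymp V$, and $|\gamma|,|\bar\gamma|\lesssim1$. Each inner sum is $\lesssim U/P$, by \eqref{eq:lattice}. There are $\lesssim V$ pairs with $\gamma=1$.

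If $\gamma\neq1$ then $\fn=(\gamma-1)\fv$ is integral. Suppose that $\N\fn\asymp N$, where $N\lesssim V$. Both conjugates of $\gamma-1$ then have modulus $\gtrsim N/V$. By Poisson summation over cosets of $M'\fc\fv$, the inner sum is negligible unless $\fn$ is $Y$-resonant with $Y\lesssim V/N$. By Lemma \ref{l:resonant} and the trivial bound, the number of such $\fn$ is
$$
\lesssim\min\left(N,\ \frac VP+\frac{V^3}{NP^3}\right)\lesssim\left(\frac VP\right)^{3/2}.
$$
Given $\fn$, the pair $(\fv,\gamma)$ is determined by $(\gamma-1)^{-1}\in\fn^{-1}$. This element lies in one of $O(\LL)$ boxes as in \eqref{eq:lattice}, with $Z\ll V$, so there are $\lesssim V^{1/2}$ choices for it. The number of pairs $(\fv,\gamma)$ that matter is therefore
$$
\lesssim V+V^2P^{-3/2}\lesssim V^2P^{-4/3}.
$$
Hence $|\Sigma_{\mathrm{II}}|^2\lesssim(UV)^2P^{-7/3}\lesssim P^{17/3}$. This proves \eqref{eq:goal}, and with it Proposition \ref{p:fixed}.

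\section{Asymptotics: the sum over $q$}\label{s:sumq}

We now complete the proof of Theorem \ref{t:main}. Fix $j$, and let $s$ lie in a small fixed disc about $1$. For $p\nmid6e$ write
$$
G_{j,p}(q,s)=Y_{j,p}(s)(1+h_p(q)).
$$
Then $h_p$ depends only on $q$ modulo $p^2$. It equals $-1$ if $p^2\mid D$, and it is $O(p^{-\sigma}+p^{-1})$ otherwise. For $p\nmid D$, \eqref{eq:beta} gives
$$
h_p(q)=O(p^{-3/2})+\chi_D(p)\times\begin{cases}\frac14(-1)^j(\chi_e(p)-1)p^{-s},&n=1,\\ \frac12(1+\chi_e(p))p^{-s}-p^{-1},&n=2.\end{cases}
$$
As $q$ varies, $(\frac Dp)$ has mean $O(1/p)$, and $p^\nu\mid D$ with probability $O(p^{-\nu})$ for $\nu\leq2$. So the mean $\bar h_p$ of $h_p$ is $O(p^{-3/2})$. Put $\bar h_p=-1$ for $p\mid6e$. Then for every $p$,
\begin{equation}\label{eq:assemble}
Z_{j,p}(s)=Y_{j,p}(s)(1+\bar h_p)+\left(1-\frac1p\right)^{-1}\sum_{\nu\geq1}\iint\Phi_{p^\nu}\,(e,R)_p^j|R|_p^{s-1}\,dq\,dg.
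\end{equation}
For $p\nmid6e$ the last term is $O(p^{-3/2})$, as in the proof of Lemma \ref{l:tail}. This establishes \eqref{eq:euler}.

Now let $s\in\cH$. We have $G_j(q,s)=E_r(s)\prod_{p\nmid r}(1+h_p(q))$, where
$$
E_r(s)=Y_j(s)\prod_{p\mid r}\left(1-\frac1p\right)^{-1}Y_{j,p}(s)^{-1}\ll|e|\LL C^{\omega(r)}.
$$
Extend $h_p$ multiplicatively to a function $h_d$, supported on square-free $d$ coprime to $r$. The series $\sum_dh_dd^{-z}$ is a product of fixed powers of $L(s+z,\chi_D)$, $L(s+z,\chi_{eD})$ and $L(1+z,\chi_D)$, and of an Euler product which converges absolutely for $\Re z\geq-\delta/2$. If $D$ is good, then (G1), (G3) and Lemma \ref{l:log} show that it is holomorphic and $O(Q^\ve)$ for $\Re z\geq-\delta/2$ and $|\Im z|\leq Q/2$. With $y=Q^{1/10}$, Mellin inversion therefore gives
\begin{equation}\label{eq:short}
\prod_{p\nmid r}(1+h_p(q))=\sum_dh_d(q)\exp(-d/y)+O(Q^{-\delta/30}).
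\end{equation}

For good $D$ we insert Proposition \ref{p:fixed} and \eqref{eq:short} into \eqref{eq:reduced}. We may use the resulting main term for the other $q$ too. Indeed, for any $D\neq0$ the sum in \eqref{eq:short} is $\ll y^{\max(0,1-\sigma)}\LL^C\tau(D)$, while $J_j(q,s)\ll P^{n+1}x^{\sigma-1}$ and $S(q)\ll P^{n+1}$. By Lemmas \ref{l:transfer} and \ref{l:good} and Cauchy's inequality, the sum of $\tau(D)$ over the $q$ concerned is $O(Q^{n+1}\LL^{7-A_2/4})$. The total error is thus $O((QP)^{n+1}\LL^{CA_1-A_2/4})$.

The function $h_d$ is bounded and has period $d^2$, which is coprime to $M$. Its mean is $\bar h_d=\prod_{p\mid d}\bar h_p$. Since $w$ is smooth in $q$, for $d\leq y^2$ we have
$$
\sum_{q\equiv q_0\bmod M}h_d(q)J_j(q,s)=\frac{\bar h_dI_j(w,s)}{M^{n+1}}+O(d^2Q^nP^{n+1}\LL^{O(1)}),
$$
and larger $d$ are negligible. Moreover $\sum_d\bar h_d\exp(-d/y)=\prod_{p\nmid r}(1+\bar h_p)+O(y^{-1/3})$. Summing over $q_0$ and $g_0$, we find that \eqref{eq:reduced} is, up to an acceptable error,
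$$
\sum_{j=0,1}\frac1{2\pi i}\int_\cH I_j(w,s)\sum_{r\leq\LL^{A_1}}E_r(s)\prod_{p\nmid r}(1+\bar h_p)\left(\iint\Phi_rU_j(s)\,dq\,dg\right)ds.
$$
By \eqref{eq:tail1}, extending the sum to all $r$ changes it by $O(e^2\LL^{1-\eta A_1})$. By \eqref{eq:assemble} the complete sum is $Z_j(s)$, which is $O(e^2\LL)$. Finally, Cauchy's inequality and \eqref{eq:sublevel} give $I_j(\mathbf 1_\cR-w,s)\ll(QP)^{n+1}\LL^{-\kappa A_1/2}$. Theorem \ref{t:main} follows.

\section{Asymptotics: failures of the Hasse principle}

We shall use Hankel's formula in the following form (see \cite[\S II.5]{Ten}). Let $h(s)=\sum_lc_l(s-1)^l$ be holomorphic, with $|h|\leq K$, on $|s-1|\leq2\LL^{-1/2}$. If $\log X\asymp\LL$ and $0<z<1$, then for every positive integer $J$,
\begin{equation}\label{eq:hankel}
\frac1{2\pi i}\int_\cH\frac{h(s)X^{s-1}}{(s-1)^{z}}\,ds=\sum_{l<J}\frac{c_l(\log X)^{z-1-l}}{\Gamma(z-l)}+O_J(K\LL^{z-1-J/2}).
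\end{equation}

By Lemma \ref{l:global} we must sum $\frac12(\xi^2-\xi)$. The families $(\xi_p)$ and $(\xi_p^2)$ are admissible by Lemma \ref{l:local}, and the sets $\{\xi_\infty=\pm1\}$ are semi-algebraic. Admissibility is preserved if we require $q$ to be primitive, or impose the coprimality conditions defining $N_{\Br}(P)$. Indeed, these conditions are defined modulo $p^2$ and can fail only at singular primes.

In every case the main term for the sum of $\xi$ vanishes. To see this, take a prime $p$ which ramifies in $\QQ(\sqrt e)$, and a unit $u\in\ZZ_p^\times$ with $(e,u)_p=-1$. The substitution $(q,g)\mapsto(uq,ug)$ changes the sign of $\xi_p$ and multiplies $R$ by the square of a unit. Hence $Z_{j,p}=0$. From now on $Z_j$ refers to the family $(\xi_p^2)$, with the relevant coprimality conditions.

\subsection{Proof of Theorem \ref{t:3}}

We apply Theorem \ref{t:main} with $Q=P$. By homogeneity the real integral is $P^{2n+2}x^{s-1}$ times a fixed function, holomorphic near $s=1$. Thus \eqref{eq:hankel} shows that the index $j$ contributes $P^{2n+2}(\log P)^{z_j-1}$ times an expansion.

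Suppose that $n=1$ and that $e$ is not a sum of two squares. Then $(e,-1)_v=-1$ at some place $v$. Interchanging $t_1$ and $t_2$ changes the sign of $R$, and preserves $\xi_v$, the box and the coprimality conditions. So the integral at $v$ vanishes for $j=1$. This applies in particular to $N_{\Br}(P)$, where $e=-1$. The positivity of the constant terms is proved in \S\ref{s:constant}.

\subsection{Proof of Theorem \ref{t:2}}

Let $n=2$. A polynomial counted by $N_e(H)$ has exactly four factorisations $qg$ into integral quadratics with $q$ primitive. For $Q\in\{1,2,4,\dots\}$, let $\cN_Q$ be the number of pairs with $q$ primitive, $\xi=-1$, and
$$
|qg|\leq H,\qquad Q/2<\min(|q|,|g|)\leq Q.
$$
Then $4N_e(H)=\sum_Q\cN_Q$. Since $|q||g|\asymp|qg|$, we may take $P=C_1H/Q\geq Q$, for an absolute constant $C_1$. Thus $\LL=2\log(C_1H)$ does not depend on $Q$. We apply Theorem \ref{t:main} to the part where $|q|\leq|g|$, and with $q$ and $g$ interchanged to the rest. Writing $\cM_Q$ for the resulting main term, which is defined for every $Q$, we get
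\begin{equation}\label{eq:NQ}
\cN_Q=\cM_Q+O(H^3\LL^{-A})\qquad(Q\geq\LL^B,\ |e|\leq\LL^A).
\end{equation}

Let $1/2\leq\rho\leq\LL^{3B}$. Substitute $(\lambda q,Hg/\lambda)$ for $(q,g)$, with $|q|=1$, and integrate over $\lambda$. The real integral over the region $|qg|\leq H$, $\min(|q|,|g|)>\rho$ becomes
\begin{equation}\label{eq:real}
H^{2s+1}\left(\int_{|q|=1}\int_{|qg|\leq1}\xi_\infty^2\,(e,R)_\infty^j|R|^{s-1}\log\frac{H|g|}{\rho^2}\,dg\,dq+O\Big(\frac1H\Big)\right),
\end{equation}
where $dq$ is area on the surface of the cube.

By Lemma \ref{l:local}(iii), H\"older's inequality and \eqref{eq:sublevel}, we have $Z_{j,p}(s)\ll p^{-9/10}$ for $p\mid e$. With \eqref{eq:euler} this gives $(s-1)^{1/2}Z_j(s)\ll|e|^{-4/5}$ for $|s-1|\leq2\LL^{-1/2}$. We apply \eqref{eq:hankel} with $X=H^2$ and $J=1$. Then \eqref{eq:NQ} and \eqref{eq:real} yield
\begin{equation}\label{eq:large}
\frac14\sum_{Q\geq\LL^B}\cN_Q=\tau_eH^3(\log H)^{1/2}+O\left(|e|^{-4/5}H^3+H^3\LL^{1-A}\right).
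\end{equation}
Here $\tau_e\ll|e|^{-4/5}$ is given by
\begin{equation}\label{eq:tau}
\tau_e=\frac1{8\sqrt{2\pi}}\sum_{j=0,1}\mu_{\infty,j}\prod_p\left(1-\frac1p\right)^{-1/2}\mu_{p,j},
\end{equation}
where the primes are taken in increasing order and
$$
\mu_{\infty,j}=\int_{|q|=1}\int_{|qg|\leq1}\xi_\infty^2\,(e,R)_\infty^j\,dg\,dq,\qquad
\mu_{p,j}=\int_{\ZZ_p^3\setminus p\ZZ_p^3}\int_{\ZZ_p^3}\xi_p^2\,(e,R)_p^j\,dg\,dq.
$$

The number in Theorem \ref{t:2} is $\sum_e\lfloor(H/|e|)^{1/2}\rfloor N_e(H)$, summed over square-free $e\neq1$. For $A\geq2$, summing \eqref{eq:large} over $|e|\leq\LL^A$ gives the asserted main term, with error $O(H^{7/2})$. It remains to bound the terms with small $Q$ or large $e$.

By Lemma \ref{l:local}(iii), a failure has $e\mid C_0\Delta$, for an absolute constant $C_0$. This condition is symmetric in $q$ and $g$, so we may assume that $|q|\leq|g|$. For fixed $q$ and square-free $d\leq P$,
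\begin{equation}\label{eq:crude}
\#\{|g|\leq P:\ d\mid\Delta\}\ll P^3\,4^{\omega(d)}\gcd(d,D)/d.
\end{equation}
Hence, for each $Q$,
$$
\sum_{|e|\leq\LL^A}\frac{\cN_Q}{|e|^{1/2}}\ll P^3\sum_{\substack{|q|\leq Q\\D\ne0}}\ \sum_{d\mid D}\frac{\mu^2(d)4^{\omega(d)}}{d^{1/2}}\ll H^3.
$$
In the last step, a given $d\leq Q$ divides $D$ for $O(2^{\omega(d)}Q^3/d)$ forms, and the $d>Q$ contribute $O(1)$ to each inner sum. So the $O(\log\log H)$ values $Q<\LL^B$ contribute $O(H^{7/2}\log\log H)$.

Finally, a given pair fails for $O(2^{\omega(\Delta)})$ square-free values of $e$. By Landreau's inequality \cite{Lan}, this is $O(\sum_d C^{\omega(d)})$, where $d$ runs over the square-free divisors of $\Delta$ up to $H^{1/2}$. By \eqref{eq:crude} and Lemma \ref{l:transfer}, the sum of this quantity over all pairs is $O(H^3\LL^C)$. Thus the $|e|>\LL^A$ contribute $O(H^{7/2}\LL^{C-A/2})$, which is acceptable for large $A$.

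\subsection{Proof of Theorem \ref{t:1}}

Fix $e$, which we may assume to be square-free. The estimates above already give $N_e(H)=\tau_eH^3(\log H)^{1/2}+O(H^3\log\log H)$. To obtain the expansion we must evaluate $\cN_Q$ for small $Q$.

Let $A$ be an integer, let $B$ be as in \eqref{eq:NQ}, and let $Q\leq\LL^{2B}$. We consider the pairs with $|q|\leq|g|$, the others being treated symmetrically. If $D$ is a square then the surface has a rational point. If $eD$ is a square then $\cI_v\subseteq\{(e,a)_v\}$ for all $v$, so that $\xi\neq-1$. We may therefore omit such $q$.

For each remaining $q$ we repeat the reduction of \S\ref{s:main}, smoothing in $g$ only, with new constants $A_1,A_2$ that are large in terms of $A$ and $B$. We apply Proposition \ref{p:fixed}(b), and complete the sum over $r$ by the second bound in \eqref{eq:tail1}. This gives the formula of Theorem \ref{t:main} for the sum over $g$ alone, with error $O(P^3\LL^{-A})$, where all local integrals are now taken over $g$ only. The real integral is $H^{2s+1}$ times a function independent of $H$. The Euler product is $(s-1)^{-1/2}$ times a function independent of $H$. Both functions are holomorphic, and bounded by a power of $\LL$, on $|s-1|\leq2\LL^{-1/2}$. By \eqref{eq:hankel} and \eqref{eq:real}, it follows that
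\begin{equation}\label{eq:Pi}
\cN_Q-\cM_Q=\frac{H^3}{(\log H)^{1/2}}\sum_{l<J}\frac{d_l(Q)}{(\log H)^l}+O(H^3\LL^{-A})\qquad(Q\leq\LL^{2B}),
\end{equation}
where $J\geq A$ depends only on $A$, and the $d_l(Q)$ do not depend on $H$.

Given a large $Q$, both \eqref{eq:NQ} and \eqref{eq:Pi} hold for all $H$ with $\frac12Q^{1/B}\leq\LL\leq Q^{1/B}$. So the polynomial in $1/\log H$ in \eqref{eq:Pi} is $O(\LL^{1/2-A})$ throughout this range. By interpolation,
$$
d_l(Q)\ll Q^{(l+1/2-A)/B}.
$$
In particular $d_l=\sum_Qd_l(Q)$ converges for $l<A$. Summing geometric series, we obtain
$$
4N_e(H)=\sum_Q\cM_Q+\frac{H^3}{(\log H)^{1/2}}\sum_{l<A}\frac{d_l}{(\log H)^l}+O(H^3\LL^{1-A}).
$$
By \eqref{eq:real} with $\rho=1/2$ and \eqref{eq:hankel}, the first sum is $H^3(\log H)^{1/2}$ times an expansion. Since $A$ is arbitrary, the same is true of $N_e(H)$.

\subsection{Positivity of $\tau_e$}\label{s:constant}

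Consider the forms $q=t_1^2-et_2^2$ and $g=t_1^2-4et_2^2$. They have $\Delta\ne0$, and both are norms from $\QQ(\sqrt e)$, so $\xi_v(q,g)=1$ at every place. For $n=2$ we have $R=9e^2$, so that $(e,R)_v=1$ as well. These equalities persist in a $v$-adic neighbourhood of $(q,g)$, and under positive scaling at the real place. Hence
$$
\mu_{v,0}>0\qquad\text{and}\qquad-1<\mu_{v,1}/\mu_{v,0}\leq1
$$
for every $v$. By \eqref{eq:euler}, the term $j=0$ in \eqref{eq:tau} is positive. The ratio of the term $j=1$ to it is a product of numbers in $(-1,1]$, and so exceeds $-1$. Thus $\tau_e>0$.

The same argument applies to the constant term of $\cE_1$. The constant terms of $\cE_2$ and $\cE_4$ involve only $j=0$. They are positive too, since for $e=-1$ the pair above satisfies the coprimality conditions defining $N_{\Br}(P)$. This completes the proofs of Theorems \ref{t:1}, \ref{t:2} and \ref{t:3}.

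\end{document}
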